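\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbbm{1}}

\title{Parity and braided near-integral fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fusion category is near-integral if exactly one of its simple objects lies outside some fusion subcategory. J.\ Dong and A.\ Schopieray determined the structure of these categories when they carry a nonsymmetric braiding. We give a short proof of their result. The main step shows directly that the subcategory is symmetrically braided, and that its double braiding with the remaining simple object is given by parity. The classification then reduces to a count of dimensions in a de-equivariantization and one character sum.
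\end{abstract}

\tableofcontents

\section{Introduction}

S.\ Gagola \cite{Gagola} studied the finite groups having an irreducible character supported on only two conjugacy classes. The other irreducible representations of such a group span a tensor subcategory. More generally, a fusion category $\C$ is \emph{near-integral} if it has a fusion subcategory $\D$ which omits exactly one simple object $\rho$. The fusion rules of $\C$ are then determined by those of $\D$ and the multiplicity $\kappa$ of $\rho$ in $\rho\otimes\rho$. These categories, which include the near-group categories, were investigated by G.\ Chen, J.\ Dong and Z.\ Wang \cite{DCW}, and were named by J.\ Dong and A.\ Schopieray \cite{DS}.

The main result of \cite{DS}, given there as Propositions 4.9--4.12, describes the near-integral categories with a nonsymmetric braiding. The symmetric center of such a category is a Tannakian category $\Rep(G)$, and $\C$ is the $G$-equivariantization of one of the small categories $\B$ in Figure \ref{fig:main}. We give a new proof of this result, with all of its numerical conclusions (Theorem \ref{thm:main}). We also give brief proofs of two companion statements, \cite[Theorem 3.6 and Proposition 4.13]{DS}. The application to tables of premodular categories in \cite[Section 5]{DS} is not revisited.

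\begin{figure}[H]
\centering
\small
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & \D & \B & |G| & \FP(\C) & \kappa & \theta_\rho\\\hline\hline
\text{(a)} & \mathrm{Vec} & \text{Fibonacci} & 1 & \frac12(5+\sqrt5) & 1 & \\\hline
\text{(b)} & \Rep(G) & \C(C_2,q) & N & 2N & 0 & \pm i\\
\text{(c)} & \Rep(G) & \C(C_3,q) & N & 3N & \sqrt{N/2} & \zeta_3^{\pm1}\\
\text{(d)} & \Rep(G) & \C(C_2^2,q) & N & 4N & \sqrt{4N/3} & -1\\\hline
\text{(e)} & \text{super-} & \text{Ising, or} & N/2 & 2N & 0 & \theta_\rho^{16}=1\\
 & \text{Tannakian} & \text{pointed of rank }4 & & & & \\\hline
\end{array}
\]
\caption{Nonsymmetrically braided near-integral categories $\C\simeq\B^G$. Here $N=\FP(\D)$, and in (b)--(e), $\theta_\rho$ is the twist for the canonical spherical structure.}
\label{fig:main}
\end{figure}

The proof in \cite{DS} begins with the sphericality theorem of \cite{DCW} and a Galois conjugation. In irrational dimension it uses formal codegrees, induction to the Drinfeld center and a lower bound for global dimensions. In integer dimension it compares the Gauss sums of two de-equivariantizations and runs through the possible central charges. That $\D$ is symmetrically braided comes out at the end of these computations.

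We prove first that $\D$ is symmetrically braided (Lemma \ref{lem:parity}), and this makes all of the steps just listed unnecessary. For a simple object $X$ of $\D$, the product $X\otimes\rho$ is a multiple of $\rho$, which forces the double braiding of $X$ with $\rho$ to be a scalar. The double braiding of $X$ with $\rho\otimes\rho$ is then a scalar too. It is trivial because $\rho\otimes\rho$ contains the unit, and $\rho\otimes\rho$ contains every simple object of $\D$. Besides general theory, we use only the known descriptions of Ising categories and of categories of rank $2$, both of which also appear in \cite{DS}.

The closest earlier argument is J.\ Thornton's for braided near-group categories \cite{Thornton}, and we borrow from it twice. The choice of lifts in Lemma \ref{lem:parity} extends his Lemma 2.2, and Proposition \ref{prop:tan} follows the orbit argument of his Section 4. His proof that $\D$ lies in the symmetric center requires $\D$ to be pointed and $\kappa\neq0$, and Lemma \ref{lem:parity} is what replaces it. The balancing equation was applied to $X\otimes\rho$ in \cite[Lemma 4.8]{DS}, for $X$ in a subcategory already known to be Tannakian. In a nonsemisimple setting, D.\ Sebbag \cite[Section 3.2]{Sebbag} observed that those objects of $\D$ which centralize $\rho$ form a symmetric subcategory.

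\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$ and use \cite{EGNO} as a general reference. The set of isomorphism classes of simple objects of $\C$ is $\Ob(\C)$, the cyclic group of order $n$ is $C_n$, and $\zeta_n=\exp(2\pi i/n)$. All results in this section are standard.

\subsection{Fusion categories}\label{ssec:fusion}

Each simple object $X$ of a fusion category $\C$ has a squared norm $|X|^2>0$, which is unchanged when computed in a fusion subcategory. If $\FP(\C)\in\mathbb{Z}$, then $|X|^2=\FP(X)^2$ for all simple $X$, and $\C$ has a unique spherical structure with $\dim=\FP$, called \emph{canonical} \cite[Propositions 8.21, 8.23, 8.24]{ENO}.

We do not assume that our categories are spherical. Instead we use the \emph{sphericalization} $\widetilde\C$, the equivariantization of $\C$ for the action of $C_2$ by the double dual \cite[Remark 3.1, Proposition 5.14]{ENO} (see also \cite[Section 5.3]{Bartlett}). It is a spherical fusion category, and the forgetful tensor functor $\widetilde\C\to\C$ sends simple objects to simple objects. Each $X\in\Ob(\C)$ has exactly two simple lifts, whose dimensions are the two square roots of $|X|^2$. The double dual preserves any braiding of $\C$, so if $\C$ is braided then so are $\widetilde\C$ and the forgetful functor.

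\subsection{Braided fusion categories}\label{ssec:braid}

For a braiding $\sigma$, let $s_{X,Y}:=\sigma_{Y,X}\sigma_{X,Y}$ be the double braiding. Objects $X,Y$ \emph{centralize} each other if $s_{X,Y}=\id$. The objects centralizing all of $\C$ form the \emph{symmetric center} $C_\C(\C)$. By the hexagon axioms and naturality,
\begin{equation}\label{eq:scalar}
s_{X,Y}=\lambda\,\id\quad\Longrightarrow\quad s_{X,W}=\lambda^2\,\id\ \text{ for every summand $W$ of $Y\otimes Y$.}
\end{equation}
The scalar $e(X):=\mathrm{ev}_X\circ\sigma_{X,X^\ast}\circ\mathrm{coev}_X$ is preserved by braided tensor functors. A spherical structure determines a twist $\theta$, a natural automorphism of the identity functor, and for simple $X,Y$ one has \cite[Section 8.10]{EGNO}
\begin{equation}\label{eq:twist}
\theta_{X\otimes Y}=\theta_X\theta_Y\,s_{X,Y},\qquad e(X)=\theta_X^{-1}\dim(X).
\end{equation}

By a theorem of P.\ Deligne \cite[Section 9.9]{EGNO}, every symmetrically braided fusion category has the form $\Rep(H,\nu)$. Here $H$ is a finite group, $\nu\in H$ is central with $\nu^2=1$, and the braiding is that of super vector spaces graded by the action of $\nu$. The category is \emph{Tannakian} if $\nu=1$ and \emph{super-Tannakian} otherwise. On a simple object $X$ the element $\nu$ acts by a sign $\epsilon_X$, the \emph{parity} of $X$, and
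\begin{equation}\label{eq:parity}
e(X)=\epsilon_X\FP(X).
\end{equation}
The even objects form the Tannakian subcategory $\Rep(H/\langle\nu\rangle)$, which contains every Tannakian subcategory.

\begin{example}\label{ex:pointed}
A pointed braided fusion category has the form $\C(A,q)$ for a finite abelian group $A$ and a quadratic form $q:A\to\mathbb{C}^\times$ \cite[Section 8.4]{EGNO}. Its canonical twist is $q$, and $q(ma)=q(a)^{m^2}$ for $m\in\mathbb{Z}$. The symmetric center is trivial exactly when the bicharacter $b(a,x):=q(a+x)q(a)^{-1}q(x)^{-1}$ is nondegenerate.
\end{example}

\begin{example}\label{ex:small}
In a nonpointed fusion category of rank $2$, the nontrivial simple object satisfies $Y\otimes Y\cong\one\oplus Y$, and there are four braided categories of this kind up to equivalence \cite{Ostrik}. We call them \emph{Fibonacci} categories. They are denoted $\C(A_1,5,q)_\mathrm{ad}$ in \cite{DS}.

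A nonpointed fusion category of Frobenius-Perron dimension $4$ is an \emph{Ising} category. Its simple objects have dimensions $1,1,\sqrt2$. For any braiding, their canonical twists are $1$, $-1$ and a primitive $16$th root of unity \cite[Appendix B]{DGNO}.
\end{example}

\subsection{Equivariantization and de-equivariantization}\label{ssec:deeq}

Suppose that $C_\C(\C)=\Rep(G)$ is Tannakian. Then there is a braided fusion category $\B=\C_G$ with trivial symmetric center, an action of $G$ on $\B$ by braided autoequivalences, and a braided equivalence $\C\simeq\B^G$. An object of $\B^G$ is an object $Y$ of $\B$ with isomorphisms $u_g:g(Y)\to Y$ such that $u_{gh}=u_g\circ g(u_h)$, where $g(h(Y))$ is identified with $(gh)(Y)$ by the action. The forgetful functor $F:\C\to\B$ is a braided tensor functor with the following properties \cite[Section 4.2]{DGNO}, \cite[Sections 4.15, 8.23]{EGNO}.
\begin{enumerate}
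\item[(i)] For $X\in\Ob(\C)$, the simple summands of $F(X)$ form one $G$-orbit. Every simple object of $\B$ occurs in some $F(X)$.
\item[(ii)] For a fusion subcategory $\Rep(G)\subset\E\subset\C$, the summands of the objects $F(X)$ with $X\in\E$ form a fusion subcategory of Frobenius-Perron dimension $\FP(\E)/|G|$.
\end{enumerate}
If $\FP(\B)\in\mathbb{Z}$, the canonical spherical structure of $\B$ is $G$-invariant by uniqueness, so it lifts to the canonical spherical structure of $\C$. Every simple summand of $F(X)$, for $X\in\Ob(\C)$, then has twist $\theta_X$.

\section{Near-integral fusion}

A fusion ring $(R,B)$ is \emph{near-integral} if $B\setminus\{\rho\}$ spans a fusion subring $S$ for some $\rho\in B$. Put $N:=\FP(S)$ and $d:=\FP(\rho)$, and let $\kappa$ be the coefficient of $\rho$ in $\rho^2$.

We recall the derivation of the fusion rules (cf.\ \cite[Section 3.1]{DS}). Duality preserves $S$, so it fixes $\rho$. For $x,y\in B\setminus\{\rho\}$, the coefficient of $y$ in $x\rho$ equals that of $\rho$ in $x^\ast y$, which is zero. Thus $x\rho$ is a multiple of $\rho$, and by duality so is $\rho x$. The coefficient of $x$ in $\rho^2$ equals that of $\rho$ in $x\rho$. Therefore
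\begin{equation}\label{eq:rules}
x\rho=\rho x=\FP(x)\rho,\qquad\rho^2=\kappa\rho+\sum_{x\in B\setminus\{\rho\}}\FP(x)\,x.
\end{equation}
In particular $N$ and the numbers $\FP(x)$ are integers, and
\begin{equation}\label{eq:dims}
d^2=\kappa d+N,\qquad\FP(R)=N+d^2.
\end{equation}
The next statement is not needed in Section \ref{sec:cat}.

\begin{proposition}[{\cite[Theorem 3.6]{DS}}]
A fusion ring $(R,B)$ is near-integral if and only if some ring homomorphism $\chi:R\to\mathbb{C}$ differs from $\FP$ at exactly one element of $B$.
\end{proposition}

\begin{proof}
If $R$ is near-integral, let $\chi$ equal $\FP$ on $S$ and send $\rho$ to the negative root of $t^2=\kappa t+N$. It is multiplicative by \eqref{eq:rules}. Conversely, suppose $\chi$ differs from $\FP$ only at $\rho\in B$. The span of $B\setminus\{\rho\}$ is the set on which these two homomorphisms agree, so it is a subring. It is closed under duality because every character of the finite-dimensional $C^\ast$-algebra $R\otimes\mathbb{C}$ takes conjugate values on $x$ and $x^\ast$.
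\end{proof}

\section{Categorical near-integral fusion}\label{sec:cat}

From now on, $\C$ is a braided fusion category and $\D$ is a fusion subcategory with $\Ob(\C)=\Ob(\D)\sqcup\{\rho\}$. The numbers $N$, $d$ and $\kappa$ are those of the Grothendieck ring of $\C$.

\subsection{Basic results}

\begin{lemma}\label{lem:parity}
The category $\D$ is symmetrically braided, and $s_{X,\rho}=\epsilon_X\,\id$ for all $X\in\Ob(\D)$.
\end{lemma}

\begin{proof}
Let $X\in\Ob(\D)$ and $m:=\FP(X)$. Since $N\in\mathbb{Z}$ we have $|X|^2=m^2$, so $X$ has a simple lift $\tilde X\in\widetilde\C$ of dimension $m$. Let $\tilde\rho$ be a simple lift of $\rho$. By \eqref{eq:rules}, $\tilde X\otimes\tilde\rho$ is a sum of $m$ simple lifts of $\rho$, each of dimension $\pm\dim(\tilde\rho)\neq0$. Their dimensions add up to $m\dim(\tilde\rho)$, so all of them are isomorphic to $\tilde\rho$.

The twist of $\tilde X\otimes\tilde\rho$ is therefore the scalar $\theta_{\tilde\rho}$, and \eqref{eq:twist} gives $s_{\tilde X,\tilde\rho}=\theta_{\tilde X}^{-1}\,\id$. Applying the forgetful functor,
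\[
s_{X,\rho}=\lambda\,\id,\qquad\text{where }\lambda:=\theta_{\tilde X}^{-1}=e(X)/m.
\]
Every $W\in\Ob(\D)$ is a summand of $\rho\otimes\rho$, so $s_{X,W}=\lambda^2\,\id$ by \eqref{eq:scalar}. Taking $W=\one$ shows that $\lambda^2=1$. Hence $\D$ is symmetrically braided, and $\lambda=\epsilon_X$ by \eqref{eq:parity}.
\end{proof}

\begin{proposition}\label{prop:center}
If $\C$ is symmetrically braided, then $\D$ is Tannakian. Otherwise $C_\C(\C)$ is the even part of $\D$. In that case it is Tannakian and contains every Tannakian subcategory of $\C$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:parity}, a simple object of $\D$ lies in $C_\C(\C)$ if and only if it is even. This gives the first claim. By \eqref{eq:rules}, $\rho$ generates $\C$. So if $\C$ is not symmetrically braided, then all of its symmetrically braided subcategories, including $C_\C(\C)$, lie in $\D$. The remaining claims follow.
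\end{proof}

\subsection{Nonsymmetrically braided near-integral categories}

In the next two propositions $\C$ is not symmetrically braided. By Proposition \ref{prop:center} we may write $C_\C(\C)=\Rep(G)$ and take $F:\C\to\B$ as in Section \ref{ssec:deeq}.

\begin{proposition}\label{prop:tan}
If $\D$ is Tannakian, then $C_\C(\C)=\D$ and $\C$ is described by one of the rows (a)--(d) of Figure \ref{fig:main}. In rows (b)--(d), $d$ is an integer and $q$ takes the value $\theta_\rho$ on every nonidentity element.
\end{proposition}

\begin{proof}
Proposition \ref{prop:center} gives $\D=\Rep(G)$, so $|G|=N$. By (ii), $F$ sends the objects of $\D$ to multiples of $\one$, and $\FP(\B)>1$. By (i), the nontrivial simple objects $Y_1,\ldots,Y_n$ of $\B$ are thus exactly the simple summands of $F(\rho)$, and they form one $G$-orbit. Let $y$ be their common Frobenius-Perron dimension. Then $N+d^2=N(1+ny^2)$ by (ii), that is,
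\begin{equation}\label{eq:d}
d^2=Nny^2.
\end{equation}
If $n\geq2$, then $Y_1\otimes Y_2^\ast$ does not contain $\one$, so $y^2\in\mathbb{Z}y$ and $y$ is an integer. Since $Y_1\otimes Y_1^\ast$ contains $\one$ once, we also have $y^2\in1+\mathbb{Z}y$, whence $y=1$. So $\B$ is pointed or has rank $2$. By Example \ref{ex:small}, it is pointed or Fibonacci.

\medskip\noindent\textbf{The pointed case.} Write $\B=\C(A,q)$ and $\theta:=\theta_\rho$. Every nonzero $a\in A$ occurs in $F(\rho)$, so $q(a)=\theta$. Fix such an $a$. The character $b(a,-)$ is nontrivial. Its value is $1$ at $0$, is $\theta^{-2}$ at $-a$, and is $\theta^{-1}$ at the other $n-1$ elements of $A$. These values sum to zero, so
\[
\theta+\theta^{-1}=1-n.
\]
As $\theta$ is a root of unity, $(n,\theta)$ is $(1,\pm i)$, $(2,\zeta_3^{\pm1})$ or $(3,-1)$. The nonzero elements of $A$ form one orbit and so have the same order. Hence $A$ is $C_2$, $C_3$ or $C_2^2$, respectively.

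The number $d=\FP(F(\rho))$ is an integer since $\B$ is pointed. Finally, \eqref{eq:dims} and \eqref{eq:d} give $\FP(\C)=(n+1)N$ and $\kappa=(d^2-N)/d=(n-1)\sqrt{N/n}$. These are rows (b)--(d).

\medskip\noindent\textbf{The Fibonacci case.} Put $Y:=Y_1$ and choose a nonzero $\mu$ in the one-dimensional space $\mathrm{Hom}(Y\otimes Y,Y)$. Given $Y'\cong Y$ and a nonzero $\mu':Y'\otimes Y'\to Y'$, exactly one isomorphism $u:Y'\to Y$ satisfies
\[
u\circ\mu'=\mu\circ(u\otimes u),
\]
because rescaling $u$ by $t$ multiplies the left side by $t$ and the right side by $t^2$. For $g\in G$, let $u_g$ be this isomorphism for the pair $(g(Y),g(\mu))$. Both $u_{gh}$ and $u_g\circ g(u_h)$ satisfy the condition for $gh$, so they are equal.

Thus $(Y,u)$ is a simple object of $\B^G\simeq\C$, of dimension $y=\frac12(1+\sqrt5)$. It cannot lie in the integral category $\D$, so it is $\rho$. Now $d=y$, and \eqref{eq:d} gives $N=1$. Hence $G$ is trivial and $\C\simeq\B$, which is row (a).
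\end{proof}

\begin{proposition}\label{prop:super}
If $\D$ is super-Tannakian, then $\C$ is described by row (e) of Figure \ref{fig:main}.
\end{proposition}

\begin{proof}
Let $X\in\Ob(\D)$ be odd, so that $s_{X,\rho}=-\id$. By \eqref{eq:scalar}, $X$ centralizes every summand of $\rho\otimes\rho$. So $\rho$ is not such a summand, which means $\kappa=0$ and $\FP(\C)=2N$. Proposition \ref{prop:center} gives $|G|=N/2$, and then $\FP(\B)=4$ by (ii). Hence $\B$ is Ising or pointed of rank $4$. All twists of $\B$ are $16$th roots of unity, by Example \ref{ex:small} in the first case and because $q(a)^{16}=q(4a)=1$ in the second. One of these twists is $\theta_\rho$.
\end{proof}

Lemma \ref{lem:parity} and Propositions \ref{prop:center}--\ref{prop:super} together prove the following.

\begin{theorem}[{\cite[Propositions 4.9--4.12]{DS}}]\label{thm:main}
Let $\C$ be a braided fusion category and $\D$ a fusion subcategory with $\Ob(\C)=\Ob(\D)\sqcup\{\rho\}$.
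\begin{enumerate}
\item The category $\D$ is symmetrically braided. It is Tannakian if $\C$ is symmetrically braided.
\item If $\C$ is not symmetrically braided, then $C_\C(\C)$ is a Tannakian category $\Rep(G)$ containing every Tannakian subcategory of $\C$, and there is a braided equivalence $\C\simeq\B^G$ with the data of exactly one row of Figure \ref{fig:main}. In rows (a)--(d) one has $C_\C(\C)=\D$, and in rows (b)--(d) the category $\C$ is integral.\qed
\end{enumerate}
\end{theorem}

\begin{note}
Propositions 4.11 and 4.12 of \cite{DS} are phrased in terms of $C_\D(\D)$, which equals $\D$ by part (1). They correspond to rows (b)--(d) and row (e), respectively. In these rows, and in the symmetric case, $\dim(\C)=\FP(\C)$ is an integer. So $\dim(\C)\notin\mathbb{Z}$ forces row (a), which is \cite[Proposition 4.10]{DS}.
\end{note}

\begin{example}
Every row occurs. For (a), (b) and (e), take $G$ trivial and $\C$ a Fibonacci category, a nondegenerate $\C(C_2,q)$ or an Ising category. Rows (c) and (d) contain the nonsymmetric braidings of $\Rep(S_3)$ and $\Rep(A_4)$ \cite[Example 2.7]{DS}. Ising categories are not integral, so they are not equivariantizations of pointed categories. They are allowed by \cite[Proposition 4.12]{DS} and must be kept in row (e), although the summary in the introduction of \cite{DS} omits them.
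\end{example}

\begin{corollary}[{\cite[Proposition 4.13]{DS}}]
If $\FP(\C)=3\,\FP(\D)$, then $\C$ is tensor equivalent to the representation category of a finite group.
\end{corollary}

\begin{proof}
By Deligne's theorem it suffices to find a symmetric braiding on $\C$. If the given braiding is not symmetric, then $\C\simeq\B^G$ is in row (c). A quadratic form on $C_3$ comes from a bicharacter, so $\B=\mathrm{Vec}_{C_3}$ as a fusion category. The tensor structure of an autoequivalence of $\mathrm{Vec}_{C_3}$ is a $2$-cocycle, which is symmetric because $H^2(C_3,\mathbb{C}^\times)=0$. So $G$ also preserves the trivial braiding of $\mathrm{Vec}_{C_3}$, and this induces a symmetric braiding on $\B^G$.
\end{proof}

\end{document}
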